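\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}{Open Problem}

\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\Str}{\mathcal S}
\newcommand{\pw}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\rst}{\restriction}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rng}{\mathrm{rng}}
\newcommand{\ult}{\mathsf{Ult}}
\newcommand{\hull}{\mathsf{Hull}}
\newcommand{\gch}{\mathsf{GCH}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

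\title{Determinacy of the Welch Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Welch games form a hierarchy of filter games running from weak compactness
to measurability. Foreman, Magidor and Zeman asked whether they can be
determined in a model of $\gch$ with a measurable cardinal. We show that they
can, at all inaccessible cardinals and all ordinal lengths at once, and that
this is equiconsistent with a cardinal $\kappa$ of Mitchell order
$\kappa^++1$. In our model the winner of each game is read off from the
Mitchell order of the ground model. For the games of regular length the exact
strength is $o(\kappa)=\kappa+2$, and for length $\omega_1$ it is
$o(\kappa)=2$.
\end{abstract}

\maketitle

\section{Introduction}

An inaccessible cardinal $\beta$ is weakly compact when any $\beta$ of its
subsets can be measured by a uniform $\beta$-complete filter. It is measurable
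when all of its subsets can be measured at once. Holy and Schlicht \cite{HS}
filled the interval between these properties with games in which the sets
arrive in stages. Nielsen and Welch \cite{NW} developed the theory, and
Foreman, Magidor and Zeman \cite{FMZ} showed that winning strategies in the
following version produce precipitous ideals.

\head{The Welch games.}
Let $\beta$ be inaccessible. A \emph{$\beta$-algebra} is a $\beta$-complete
subalgebra of $\pw(\beta)$ of size $\beta$; we always include the singletons.
For $\gamma\le\beta^+$ the game $\G_\gamma(\beta)$ has rounds indexed by the
ordinals $i<\gamma$.
\begin{center}
\begin{tabular}{c||c|c|c|c|c}
I & $\A_0$ & $\A_1$ & \dots & $\A_i$ & \dots\\ \hline
II & $U_0$ & $U_1$ & \dots & $U_i$ & \dots
\end{tabular}
\end{center}
In round $i$ Player I plays a $\beta$-algebra $\A_i$ containing his earlier
moves. Player II must answer with a uniform $\beta$-complete ultrafilter $U_i$
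on $\A_i$ that extends her earlier answers. She wins if she completes every
round. We say that a player \emph{wins the game} if that player has a winning
strategy. The games are trivial at accessible cardinals \cite[\S2]{FMZ}.

\head{The determinacy problem.}
The games of length at most $\omega$ are closed, hence determined. If
$2^\beta=\beta^+$ then $\G_{\beta^+}(\beta)$ is determined too: Player II wins
if $\beta$ is measurable, and otherwise Player I wins by listing
$\pw(\beta)$. Nothing of this kind applies to the lengths in between. Welch
showed that the games of regular length are determined in $L$ (see
\cite[\S7]{FMZ}), but in $L$ Player II wins no game longer than $\omega$.

A measurable cardinal changes the problem. Below it there are many cardinals
at which Player I cannot win. Determinacy requires a winning strategy for
Player II at each of them, including the least, and any one such strategy
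already yields an inner model with a measurable cardinal \cite{NW}. Holy and
Schlicht expected their games of uncountable length to be undetermined. Open
Problem~4 of \cite{FMZ} asks whether the Welch games can be determined in a
model of $\gch$ with a measurable cardinal, and then asks the same for a
supercompact cardinal. We answer the first question and find its exact
strength.

\begin{theorem}\label{t.main}
The following are equiconsistent over $\zfc$.
\begin{enumerate}
\item There is a cardinal $\kappa$ of Mitchell order $o(\kappa)=\kappa^++1$.
\item There is a measurable cardinal, and $\G_\gamma(\beta)$ is determined for
every inaccessible $\beta$ and every ordinal $\gamma\le\beta^+$.
\item Statement {\rm(2)} holds together with $\gch$.
\end{enumerate}
\end{theorem}

Determinacy for fewer lengths calibrates smaller Mitchell orders.

\begin{theorem}\label{t.regular}
With or without $\gch$, the existence of a measurable cardinal together with
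\begin{itemize}
\item[(a)] the determinacy of all Welch games of regular length is
equiconsistent with the existence of $\kappa$ with $o(\kappa)=\kappa+2$;
\item[(b)] the determinacy of all Welch games of length $\omega_1$ is
equiconsistent with the existence of $\kappa$ with $o(\kappa)=2$.
\end{itemize}
\end{theorem}

\head{Who wins.}
Many lengths give equivalent games for Player II. Call an ordinal below
$\beta^+$ \emph{critical} for $\beta$ if it has one of the forms
\[
\omega^\eta\ \text{ with }\cf(\omega^\eta)>\omega,\qquad\qquad
\omega^\eta+1\ \text{ with }\eta\ge1\text{ and }\cf(\omega^\eta)<\beta .
\]
The exponentiation is ordinal exponentiation. The first critical lengths are
$\omega+1$, $\omega^2+1$, $\omega^3+1$. Let $t_\beta(\xi)$ be the $\xi$-th
critical length, counting from $0$.

\begin{theorem}\label{t.model}
Let $K$ be the minimal fine structural model with a cardinal $\kappa$ such that
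$o(\kappa)=\kappa^++1$. There is a cofinality preserving extension of $K$ in
which $\gch$ holds, $\kappa$ is measurable, and for all Mahlo
$\beta\le\kappa$ and $\omega<\gamma<\beta^+$:
\begin{itemize}
\item[(a)] if $o^K(\beta)\ge\beta^+$ or $\gamma<t_\beta(o^K(\beta))$, then
Player II wins $\G_\gamma(\beta)$;
\item[(b)] otherwise Player I wins $\G_\gamma(\beta)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c.model}
In the model of Theorem~\ref{t.model}:
\begin{itemize}
\item[(a)] For every regular uncountable $\gamma<\kappa$ there is $\beta$ such
that Player II wins $\G_\gamma(\beta)$ and Player I wins
$\G_{\gamma+1}(\beta)$.
\item[(b)] Every inaccessible $\beta\le\kappa$ at which Player I does not win
$\G_{\omega+1}(\beta)$ carries a normal precipitous ideal.
\end{itemize}
\end{corollary}

We do not settle the question for supercompact cardinals; see
Section~\ref{s.open}.

\head{How the strategies arise.}
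A long play produces an amenable ultrafilter on an initial segment $K|\delta$
of $K|\beta^+$. To make Player I win a game at $\beta$ we shoot a club through
$\beta^+$ that avoids the heights $\delta$ at which plays of that length could
end. Player II takes a measure on $\beta$ from $K$ and builds, piece by piece,
a generic object for the image of the iteration. The forcing that the
ultrapower performs at $\beta$ stops her at exactly the length that Player I
wins there.

Two points need new arguments. The first is that the iteration has very little
closure, so the lower bounds that Player II needs must come from fine structure
(Lemma~\ref{l.embedding}). The second concerns successor lengths. In round
$\gamma$ of $\G_{\gamma+1}$, Player II's sequence of conditions has no lower
bound in the ultrapower. We show that its reflections do have lower bounds at
the \emph{isolated} points of a suitable set of measure one. Genericity then
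gives her one more move (Claim~\ref{c.last}).

\head{Earlier work.}
The closest work is \cite{FMZ}. It announces, for a second part, models in
which Player II wins at one regular length and at no greater regular length.
These are to be built by Easton iterations of club shooting over an extender
model, with distributivity coming from canonical square sequences. We owe that
general plan to \cite{FMZ}, but we use none of the announced results, and our
clubs avoid different sets. The normalization in Lemma~\ref{l.normalize} is
adapted from \cite[\S4]{FMZ}. Chains of $\Sigma_1$-hulls are used to prove
distributivity in Jensen's coding \cite{BJW}. Lemma~\ref{l.comparison} is a
comparison argument of a familiar kind; compare \cite{Sc}. The lower bound
extends the theorem of Nielsen, Welch and Schindler \cite{NW} that a winning
strategy of length $\omega_1$ gives a measure in the core model. Levine
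\cite{Le} has recently studied the determinacy of a different family, the cut
and choose games on Boolean algebras.

\head{Basic definitions and notation.}
A family of subsets of $\beta$ is called \emph{$\beta$-complete} if any fewer
than $\beta$ of its members have unbounded intersection. It is \emph{countably
complete} if any countably many have nonempty intersection. In both cases the
subfamilies range over the whole universe. We write $\lim(c)$ for the set of
limit points of a set of ordinals $c$. For $0<\eps<\beta^+$, the canonical
function $g_\eps$ sends $\alpha<\beta$ to the order type of $b[\alpha]$, where
$b$ is a fixed surjection from $\beta$ onto $\eps$ (the least one, in $K$).
We put $g_0=0$. The function $g_\eps$ represents $\eps$ in normal ultrapowers.
An \emph{Easton set} is a set of ordinals that is bounded in every
inaccessible cardinal.

\section{Critical Lengths and Reflection}\label{s.games}

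In this section we work in $\zfc$ with a fixed inaccessible $\beta$.

\begin{lemma}\label{l.restart}
Let $F$ be a $\beta$-complete family of at most $\beta$ sets. If Player II wins
$\G_\gamma(\beta)$, then she has a winning strategy whose moves satisfy
$F\cap\A_i\subseteq U_i$.
\end{lemma}

\begin{proof}
By diagonalization there is an unbounded $Y$ such that $Y\setminus X$ is
bounded for each $X\in F$. Let $b:\beta\to Y$ be a bijection. Player II applies
her strategy to the algebras $\{b^{-1}[X]:X\in\A_i\}$. If it answers $U_i'$, she
plays $\{X\in\A_i:b^{-1}[X]\in U_i'\}$.
\end{proof}

\begin{lemma}\label{l.critical}
Let $t$ be critical or equal to $\beta^+$. If Player II wins $\G_{t'}(\beta)$
for all critical $t'<t$, then she wins $\G_\gamma(\beta)$ whenever
$\omega<\gamma<t$.
\end{lemma}

\begin{proof}
Lemma~\ref{l.restart} has two consequences. First, if she wins the games of
lengths $\gamma_n+1$ for $n<\omega$, then she wins the game of length
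$\sum_n(\gamma_n+1)$, by restarting after each block. Second, if she wins at a
length $\gamma$ of cofinality $\beta$, then she wins at $\gamma+1$, because the
union of her first $\gamma$ moves is $\beta$-complete.

Now argue by induction on $\gamma$. Suppose
$\omega^\eta<\gamma<\omega^{\eta+1}$. She wins at $\omega^\eta+1$, either
because this length is critical or by the second consequence. By the first she
wins at $\omega^{\eta+1}$, hence at $\gamma$. Suppose $\gamma=\omega^\eta$.
Then $\gamma$ is critical, or it has cofinality $\omega$ and the first
consequence applies.
\end{proof}

For the rest of the section $\gamma=\omega^\eta<\beta^+$ with $\eta\ge1$. Thus
every nonempty final segment of $\gamma$ has order type $\gamma$.

\begin{definition}
A \emph{$\gamma$-chain} consists of an increasing sequence
$\langle H_i:i<\gamma\rangle$ of transitive elementary substructures of
$H(\beta^+)$ of size $\beta$, with union $H$, and a countably complete
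$H$-normal ultrafilter $W$ on $\pw(\beta)\cap H$, such that for each $i$:
\begin{itemize}
\item[(i)] $W\cap H_i$ is $\beta$-complete;
\item[(ii)] $H_{<i}=\bigcup_{k<i}H_k$ and $W\cap H_{<i}$ belong to $H_i$.
\end{itemize}
\end{definition}

By (ii), $i\in H_i$ and $W$ is amenable to $H$. So $\ult(H,W)$ is well founded
and its $H(\beta^+)$ is $H$.

\begin{lemma}\label{l.normalize}
Consider a play in which Player II completes the first $\gamma$ rounds. Suppose
that for $i<\gamma$ the algebra $\A_i$ is generated by $\pw(\beta)\cap H_i$,
where $H_i\prec H(\beta^+)$ is transitive, has size $\beta$, and contains the
preceding position and $\langle H_k:k<i\rangle$. Suppose that
$\cf(\gamma)>\omega$ or that Player II also completes round $\gamma$. Put
$H=\bigcup_{i<\gamma}H_i$ and $U=H\cap\bigcup_{i<\gamma}U_i$.

Then $\ult(H,U)$ is well founded. If $f:\beta\to\beta$ represents $\beta$ in
it, then
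\[
W=\{X\in\pw(\beta)\cap H:f^{-1}[X]\in U\}
\]
forms a $\gamma$-chain with the $H_i$ that come after one containing $f$. If
Player II completes round $\gamma$, then $W$ is $\beta$-complete.
\end{lemma}

\begin{proof}
Any countably many members of $U$ lie in a single move of Player II. So $U$ and
$W$ are countably complete. The choice of $f$ makes $W$ normal. If $f\in H_i$,
then $W\cap H_i$ is computed from $f$, $H_i$ and $U_i$, which gives (ii). Also
$U_i$ contains $\{\alpha:f(\alpha)>\rho\}$ for every $\rho<\beta$, so $f$ is
unbounded on every member of $U_i$. This gives (i). The same argument with
$U_\gamma$ gives the last assertion.
\end{proof}

\begin{lemma}\label{l.reflect}
Let $\langle H_i:i<\gamma\rangle$ and $W$ form a $\gamma$-chain, and let
$H'=\ult(H,W)$. Suppose that either
\begin{itemize}
\item[(a)] $t<\gamma$, or
\item[(b)] $t=\gamma\in H$, $\cf(\gamma)<\beta$, and $W$ is $\beta$-complete.
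\end{itemize}
Then in $H'$ Player I does not win $\G_t(\beta)$.
\end{lemma}

\begin{proof}
Suppose $\Str$ is a winning strategy for Player I in $H'$, represented by
$\langle\Str_\alpha:\alpha<\beta\rangle$. Passing to a final segment of the
chain, assume this sequence is in $H_0$. For $k>0$ the ultrapower of $H_{<k}$
by $W\cap H_{<k}$ belongs to $H_k$. Its natural embedding into $H'$ fixes
$\beta$ and subsets of $\beta$. Hence the restriction of $\Str$ to positions in
$H_{<k}$ belongs to $H_k$.

Let $r$ be the play in which Player I follows $\Str$ and Player II answers each
$\A$ with $W\cap\A$. We check by induction that $r\rst i\in H_{2\cdot i}$ for
$i\le t$, $i<\gamma$. If $r\rst i\in H_k$, then Player I's next move is in
$H_{k+1}$. The answer is in $H_{k+2}$, and it is legal by (i). If $i$ is a
limit, then $r\rst i$ is definable from $i$, the restriction of $\Str$ to
$H_{<i}$, and $W\cap H_{<i}$. So it is in $H_i$.

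In case (a), $r\rst t\in H'$ defeats $\Str$. In case (b), fix a cofinal sequence
$\langle\gamma_k:k<\cf(\gamma)\rangle\in H$ in $\gamma$, and let the function
$r_k$ represent $r\rst\gamma_k$. Each of the following holds on a set in $W$.
\begin{itemize}
\item $\Str_\alpha$ wins for Player I the game on $\alpha$ of length
$g_\gamma(\alpha)=\sup_kg_{\gamma_k}(\alpha)$.
\item For a given $k$, $r_k(\alpha)$ is a position of length
$g_{\gamma_k}(\alpha)$ that follows $\Str_\alpha$.
\item For given $k<k'$, $r_{k'}(\alpha)$ extends $r_k(\alpha)$.
\end{itemize}
These are fewer than $\beta$ sets, so they have a common element $\alpha$. Then
$\bigcup_kr_k(\alpha)$ defeats $\Str_\alpha$, a contradiction.
\end{proof}

\head{Three lists of lengths.}
We prove Theorems~\ref{t.main} and~\ref{t.regular} together. Fix one of the
following definitions of a set $L_\beta$ of critical lengths, and let
$\tau_\beta$ be its order type.
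\begin{itemize}
\item[(A)] $L_\beta$ is the set of all critical lengths, and
$\tau_\beta=\beta^+$.
\item[(B)] $L_\beta$ is the set of regular uncountable cardinals $\le\beta$,
and $\tau_\beta=\beta+1$.
\item[(C)] $L_\beta=\{\omega_1\}$, and $\tau_\beta=1$.
\end{itemize}
From now on $t_\beta(\xi)$ is the $\xi$-th element of $L_\beta$. In each case
$L_\beta$ is definable over $H(\beta^+)$, uniformly in $\beta$, and is unchanged
by cofinality preserving forcing.

\section{Local Measures}\label{s.local}

Suppose some cardinal $\kappa$ satisfies $o(\kappa)>\tau_\kappa$. Then there is
a minimal iterable model $K=L[\vec E]$ with a cardinal $\kappa$ such that
$o(\kappa)=\tau_\kappa+1$; see \cite{Mi74,MS}. No extender is indexed above the
last measure on $\kappa$. If $K$ has an inaccessible above $\kappa$, we cut $K$
off at the first one. Throughout Sections~\ref{s.local}--\ref{s.strategies} the
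ground model is $K$, and $o$ is computed in $K$.

We use Mitchell--Steel indexing, and $N|\eta$ is the level of $N$ of height
$\eta$. A \emph{mouse} is a premouse that is iterable at the degree under
discussion. For an $n$-sound $N$, the notation $\hull^N_{n+1}$ refers to the
$r\Sigma_{n+1}$-hull, which is given by the $\Sigma_1$-Skolem function of the
$n$-th reduct. A finite set of ordinals $p$ is \emph{solid} if for each
$\mu\in p$ the $r\Sigma_{n+1}$-theory of $\mu\cup(p\setminus(\mu+1))$ belongs
to $N$. We need the following standard facts \cite{MS,St,SZ,Ze}.

\begin{itemize}
\item[FS1] The levels of $K$ are acceptable sound mice with solid standard
parameters. In $K$, $\gch$ holds, and $K|\theta=H(\theta)$ is a
$\Sigma_1$-elementary substructure of each higher passive level when $\theta$
is an uncountable cardinal.
\item[FS2] In the premice we consider, every extender comes from a normal
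measure on its critical point $\mu$, and is indexed at the $\mu^{++}$ of its
ultrapower. We identify it with that measure. So no extender overlaps a limit
cardinal, and normal iterations are linear with increasing critical points. The
total measures on $\mu$ on the sequence have order type $o(\mu)$, and the
ultrapower by the $\xi$-th of them satisfies $o(\mu)=\xi$.
\item[FS3] A premouse is a mouse if it has a weak $n$-embedding into a mouse,
or if it is the $n$-ultrapower of a mouse by a countably complete ultrafilter.
Mice remain mice in extensions that add no countable sequences of ordinals.
\item[FS4] Solidity is preserved by $n$-embeddings. It also passes to the
collapse of an $r\Sigma_{n+1}$-hull that contains the parameter and its
solidity witnesses.
\item[FS5] (Comparison.) Two mice iterate until one is an initial segment of
the other, and the shorter side does not drop. The same extender is never used
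on both sides.
\item[FS6] (Condensation.) If $N_0$ embeds $\Sigma_1$-elementarily into a level
of $K$, and the critical point is an inaccessible $\alpha$, then $N_0$ and $K$
agree below $(\alpha^+)^{N_0}$.
\end{itemize}

\begin{definition}
A mouse $N$ is \emph{$\beta$-sound} if $\beta$ is a limit cardinal of $N$ with
$(\beta^+)^N\in N$, and for some $n$ the following holds: $N$ is $n$-sound,
$\beta<\rho_n(N)$, and $N=\hull_{n+1}^N(\beta\cup p)$ for a solid finite set
$p\subseteq\rho_n(N)\setminus\beta$.
\end{definition}

\begin{lemma}\label{l.comparison}
Let $N$ be $\beta$-sound and $\delta=(\beta^+)^N$. Let $u$ be a countably
complete $N$-normal ultrafilter on $\pw(\beta)\cap N$ that is amenable to
$N|\delta$. Then $u$ is on the sequence of $N$, possibly as its top extender.
This remains true in extensions of $K$ that add no countable sequences of
ordinals.
\end{lemma}

\begin{proof}
Let $i:N\to N'=\ult_n(N,u)$. Then $N'$ is a mouse. It agrees with $N$ below
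$\beta$, and by amenability it has the same subsets of $\beta$. Let
$T\subseteq\beta$ code the $r\Sigma_{n+1}$-theory of $\beta\cup p$ in $N$. By
diagonalization $T\notin N$, so $T\notin N'$. On the other hand $T$ is
$r\Sigma_{n+1}$ over both models.

Compare $N$ with $N'$. By FS2 all critical points are at least $\beta$, so $T$
belongs to no model of the comparison. It is $r\Sigma_{n+1}$ over the last
model of the shorter side. Hence the two last models are equal, say to $R$, and
$R$ is $n$-sound. If the other side dropped, then the $n$-soundness of $R$
would force a drop in model with final degree at least $n$. Then $T$ would be
definable over the level to which that side last dropped, and so would belong
to an earlier model. Thus neither side drops. Let $k:N\to R$ and $k':N'\to R$
be the iteration maps.

Both $k(p)$ and $k'(i(p))$ are solid in $R$. Each has, together with $\beta$,
the theory $T\notin R$. If they differed, a solidity witness for the
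lexicographically larger one would compute the theory of the smaller inside
$R$. So they are equal. Since $N$ is generated by $\beta\cup p$, we get
$k=k'\circ i$.

Thus $k$ has critical point $\beta$, and the first extender $F$ used on the
side of $N$ is a total measure on $\beta$. Suppose $k'$ also has critical point
$\beta$. For $X\in\pw(\beta)\cap N$ we have $i(X)\cap\beta=X$, and so
\[
\beta\in k(X)\iff\beta\in k'(i(X))\iff\beta\in k'(X).
\]
Then $F$ is used on both sides, contrary to FS5. So $k'(\beta)=\beta$, and
$X\in F$ iff $\beta\in i(X)$ iff $X\in u$.
\end{proof}

For inaccessible $\beta$ let $B_\beta$ be the club of $\delta<\beta^+$ with
$K|\delta\prec K|\beta^+$. For $\delta\in B_\beta$ let $N(\delta)$ be the first
level of height at least $\delta$ that projects to $\beta$. It is
$\beta$-sound, and $\delta=(\beta^+)^{N(\delta)}$.

\begin{definition}
A \emph{local measure} at $\delta\in B_\beta$ is a countably complete
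$K|\delta$-normal ultrafilter $u$ on $\pw(\beta)\cap K|\delta$ that is amenable
to $K|\delta$. Its \emph{order} is the value of $o(\beta)$ in
$\ult(K|\delta,u)$. Its set of closure points is
\[
\cl(u)=\{\eps\in B_\beta\cap\delta:
x\cap u\in K|\eps\text{ for all }x\in K|\eps\}.
\]
If $o(\beta)<\beta^+$, let $S_\beta$ be the set of $\delta\in B_\beta$ at which
there is a local measure of order $o(\beta)$.
\end{definition}

By Lemma~\ref{l.comparison} every local measure at $\delta$ is on the sequence
of $N(\delta)$. By FS2 it is therefore determined by its order. For
$\delta\in S_\beta$ we write $u_\delta$ for the one of order $o(\beta)$.

\begin{lemma}\label{l.lower}
Let $u$ be a local measure at $\delta$ of order at least $\xi$, where
$\xi<\delta$. Then there is a local measure $u'$ at $\delta$ of order $\xi$ with
$\cl(u)\setminus(\xi+1)\subseteq\cl(u')$. If $u$ is $\beta$-complete, so is
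$u'$.
\end{lemma}

\begin{proof}
We may assume $u$ has order greater than $\xi$. Let $u'$ be the $\xi$-th
measure on $\beta$ in $\ult(K|\delta,u)$. Then $X\in u'$ iff $X^*\in u$, where
$X^*$ is the set of $\alpha$ such that $X\cap\alpha$ belongs to the
$g_\xi(\alpha)$-th measure on $\alpha$. The operation $X\mapsto X^*$ is
definable from $\xi$. This gives amenability and the assertion about closure
points. If $\alpha$ lies in $X_m^*$ for each of fewer than $\alpha$ sets $X_m$,
then $\bigcap_mX_m$ is unbounded in $\alpha$. This gives both kinds of
completeness.
\end{proof}

The next two lemmas produce ordinals outside $S_\nu$.

\begin{lemma}\label{l.omit}
Let $\nu$ be inaccessible with $o(\nu)<\nu^+$, and let $\bar N$ be $\nu$-sound.
Suppose that a level of $\bar N$ embeds elementarily into $K|\lambda$, for a
cardinal $\lambda>\nu^{++}$, by a map $\pi$ that is the identity on $\nu+1$.
Suppose also that the height of that level is a cardinal of $\bar N$. Then
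$(\nu^+)^{\bar N}\notin S_\nu$.
\end{lemma}

\begin{proof}
The map $\pi$ is the identity on $\delta=(\nu^+)^{\bar N}$, so
$\bar N|\delta=K|\delta$. As $o(\nu)<\nu^+$ is in the range of $\pi$, we have
$o^{\bar N}(\nu)=o(\nu)$. By FS2 all total measures on $\nu$ on the sequence of
$\bar N$ are indexed below $(\nu^{++})^{\bar N}$, and so have order less than
$o(\nu)$. Now apply Lemma~\ref{l.comparison}.
\end{proof}

For a set $X$ and a cardinal $\nu$ put
\[
\chi_X(\nu)=\sup\{h(\nu):h\in X\text{ is a function and }h(\nu)\in\nu^+\}.
\]

\begin{lemma}\label{l.embedding}
Let $\alpha<\lambda$ be inaccessible and let $N_0$ be $\alpha$-sound, as
witnessed by $n$ and $p$. Let $\sigma:N_0\to N$ be an
$r\Sigma_{n+1}$-elementary embedding into a level of $K$, with critical point
$\alpha$ and $\sigma(\alpha)=\lambda$. Put
\[
X_\sigma=\{\sigma(f)(\alpha):f\in N_0|(\alpha^+)^{N_0}
\text{ is a function on }\alpha\}.
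\]
Suppose $\nu\in(\alpha,\lambda)$ is inaccessible, $o(\nu)<\nu^+$, and $\nu$
belongs to an Easton set in $X_\sigma$. Then
$\chi_{X_\sigma}(\nu)\notin S_\nu$.
\end{lemma}

\begin{proof}
Let $F$ be the $(\alpha,\nu)$-extender derived from $\sigma$. Let
$i:N_0\to\bar N=\ult_n(N_0,F)$, and let $\pi:\bar N\to N$ be the factor map.
Then $\pi$ is a weak $n$-embedding, so $\bar N$ is a mouse. Also $\pi$ is the
identity on $\nu$, and $X_\sigma\subseteq\rng(\pi)$.

Let $s\in X_\sigma$ be an Easton set containing $\nu$. Since $s\cap\nu$ is
bounded in $\nu$, the ordinal $\nu$ is the $a$-th element of $s$ for some
$a<\nu$. So $\nu\in\rng(\pi)$, which gives $\pi(\nu)=\nu<i(\alpha)$. Now
$\bar N=\hull^{\bar N}_{n+1}(\nu\cup i(p))$, and $i(p)$ is solid by FS4. Thus
$\bar N$ is $\nu$-sound. Lemma~\ref{l.omit}, applied to $\bar N|i(\alpha)$,
shows that $\delta=\rng(\pi)\cap\nu^+$ is not in $S_\nu$.

It remains to see that $\delta=\chi_{X_\sigma}(\nu)$. If $h\in X_\sigma$ then
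$h(\nu)\in\rng(\pi)$, so $\chi_{X_\sigma}(\nu)\le\delta$. Conversely, since
$\alpha<\rho_n(N_0)$, each element of $\delta$ has the form $\sigma(f)(a)$ with
$a<\nu$ and $f:\alpha\to\alpha$ in $N_0$. It is at most $h(\nu)$, where
$h(\mu)=\sup(\mu^+\cap\sigma(f)[\mu])$ for cardinals $\mu<\lambda$. This $h$
belongs to $X_\sigma$.
\end{proof}

\begin{lemma}\label{l.clubs}
Let $\delta\in B_\beta$ have cofinality less than $\beta$. Let $n$ and $p$
witness that $N=N(\delta)$ is $\beta$-sound. There are $\cf(\delta)$ many clubs
in $\beta$, each an element of $K|\delta$, such that
$\hull_{n+1}^N(\alpha\cup p)\cap\beta=\alpha$ for every $\alpha$ in their
intersection.
\end{lemma}

\begin{proof}
The Skolem function gives a partial surjection $g$ from $\beta$ onto $\delta$
such that $\hull_{n+1}^N(\alpha\cup p)\cap\delta=g[\alpha]$ for infinite
cardinals $\alpha<\beta$. The function $g$ is $\Sigma_1$ over the $n$-th
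reduct, which is amenable. So $g$ is the increasing union of partial functions
$g^\eta\in N$, for $\eta<\rho_n(N)$. Each $g^\eta$ has range bounded in
$\delta$, and hence belongs to $K|\delta$.

Choose $\cf(\delta)$ many $\eta$ for which these ranges are cofinal in
$\delta$. The chosen $\eta$ must be cofinal in $\rho_n(N)$, so the
corresponding $g^\eta$ have union $g$. For each of them take the club of
infinite cardinals $\alpha$ with $g^\eta[\alpha]\cap\beta\subseteq\alpha$.
\end{proof}

\section{The Model}\label{s.model}

\subsection{The construction}

Call $\beta<\kappa$ \emph{active} if it is Mahlo and $o(\beta)<\tau_\beta$. In
that case put $t(\beta)=t_\beta(o(\beta))$. Write $t(\beta)$ as $\gamma(\beta)$
or $\gamma(\beta)+1$, with $\gamma(\beta)$ a limit ordinal. For an ordinal
$\gamma$ let $\Lambda(\gamma)$ be the order type of the set of limit ordinals
in the interval $(0,\gamma)$.

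\begin{definition}\label{d.forbidden}
Let $\beta$ be active and let $c$ be a closed bounded subset of $\beta^+$. A
limit point $\delta$ of $c$ is \emph{forbidden} if all of the following hold.
\begin{itemize}
\item[(i)] $\delta\in S_\beta$.
\item[(ii)] $\lim(c)\cap\cl(u_\delta)$ has order type at least
$\Lambda(\gamma(\beta))$.
\item[(iii)] If $t(\beta)$ is a successor ordinal, then $u_\delta$ is
$\beta$-complete in $K$.
\end{itemize}
\end{definition}

Let $\PP=\PP_\kappa$ be the Easton support iteration that is trivial except at
active stages. At an active $\beta$ it forces over $K[G_\beta]$ with the set
$\QQ_\beta$ of closed bounded subsets of $\beta^+$ that have no forbidden limit
point, ordered by end extension. Here the closed sets range over $K[G_\beta]$,
while $S_\beta$ and $u_\delta$ are those of $K$. Adding one point at the top of
a condition always gives a condition.

For Mahlo $\alpha$ the forcing $\PP_\alpha$ is a subset of $K|\alpha$ definable
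over $K|\alpha$, and it is $\alpha$-Knaster. As usual \cite{Cu}, we identify
the quotient $\PP_\lambda/G_\alpha$ with the Easton iteration
$\PP_{[\alpha,\lambda)}$ computed in $K[G_\alpha]$.

\subsection{The tools}

Fix Mahlo cardinals $\alpha<\lambda\le\kappa$. Let $X$ be an elementary
substructure of $K|\theta$, where $\theta>\lambda$ is regular, with
$\alpha\cup\{\alpha,\lambda\}\subseteq X$. We consider descending sequences
$\langle q_k:k<\ell\rangle\in K[G_\alpha]$ of conditions in
$\PP_{[\alpha,\lambda)}\cap X[G_\alpha]$, where $\ell<\alpha^+$ is a limit.

Say that $q$ \emph{exceeds $h$ on $s$} if $s\subseteq\dom(q)$ and $q\rst\nu$
forces $\max q(\nu)\ge h(\nu)$ for all $\nu\in s$ with $h(\nu)\in\nu^+$. The
sequence \emph{fills} $X$ if for every $k$ and every function $h\in X$, some
$q_{k'}$ exceeds $h$ on $\dom(q_k)$. It is \emph{generic} for $X$ if it meets
every dense open set in $X[G_\alpha]$.

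\begin{lemma}\label{l.fill}
A generic sequence fills $X$. A sequence that fills $X$ has a lower bound,
provided that
\begin{itemize}
\item[(a)] $\chi_X(\nu)\notin S_\nu$ for every active
$\nu\in(\alpha,\lambda)$ that lies in an Easton set in $X$, and
\item[(b)] if $\alpha$ occurs in the domains, then
$\bigcup_kq_k(\alpha)\cup\{\sup(X\cap\alpha^+)\}\in\QQ_\alpha$.
\end{itemize}
The lower bound is the coordinatewise closure of the union.
\end{lemma}

\begin{proof}
Each $q_k$ has a name in $X$. Since $|\PP_\alpha|\le\alpha$, there is an Easton
set $s\in X$ of active cardinals in $[\alpha,\lambda)$ containing $\dom(q_k)$.
For $h\in X$, the conditions that exceed $h$ on $s$ form a dense open set in
$X[G_\alpha]$. This proves the first assertion.

Since $|\PP_\nu|\le\nu$ for $\nu\in s$, there is also $h\in X$ such that
$h(\nu)<\nu^+$ is forced to be above $\max q_k(\nu)$ for all $\nu\in s$. The
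union of the domains is an Easton set, because $|\ell|\le\alpha$. Define the
lower bound $q$ by recursion on $\nu$ in this union. If the sequence fills $X$,
then $q\rst\nu$ forces $\sup_k\max q_k(\nu)=\chi_X(\nu)$. For $\nu=\alpha$ this
ordinal is $\sup(X\cap\alpha^+)$. It is the only new limit point of the closure
of $\bigcup_kq_k(\nu)$. By (a) or (b) it is not forbidden.
\end{proof}

\begin{proposition}\label{p.distributive}
For every Mahlo $\beta<\kappa$, the forcing $\PP_{[\beta,\kappa)}$ adds no
$\beta$-sequences of ordinals to $K[G_\beta]$. Hence $\PP$ adds no countable
sequences of ordinals, and it preserves cofinalities and $\gch$.
\end{proposition}

\begin{proof}
Let $\theta=\kappa^{+3}$. Suppose the first assertion fails, and take the
$K$-least counterexample. It consists of $\beta$, a condition in $\PP_\beta$,
and names for a condition $q_0$ and for dense open sets
$\langle D_k:k<\beta\rangle$ whose intersection contains no extension of $q_0$.
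All of these are definable in $K|\theta$. For $k\le\beta$ put
\[
N_k=K|(\theta+\omega\cdot(1+k)),\qquad
X_k=\hull_1^{N_k}(\beta\cup\{\theta\})\cap K|\theta .
\]
The $X_k$ form a continuous chain of elementary substructures of $K|\theta$ of
size $\beta$, and they contain the counterexample. For $k<\beta$ the sequence
$\langle X_{k'}:k'\le k\rangle$ is an element of $K|\theta$ that is
$\Sigma_1$-definable over $N_{k+1}$ from $\theta$, $\beta$ and $k$. So it
belongs to $X_{k+1}$.

We claim that $\chi_{X_k}(\nu)\notin S_\nu$ when $k\le\beta$ is a limit and
$\nu\ge\beta$ is an active member of an Easton set in $X_k$. Let
$Y=\hull_1^{N_k}(\nu\cup\{\theta\})$. Then $\nu\in Y$. For $\nu=\beta$ this
holds because $\beta$ is definable. Otherwise $\nu$ is the $a$-th element of
the Easton set for some $a<\nu$. Since $K|\theta\prec_{\Sigma_1}N_k$, the image
of $\{\theta\}$ is solid in the collapse of $Y$. So the collapse is
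$\nu$-sound, and $Y\cap\nu^+\notin S_\nu$ by Lemma~\ref{l.omit}. Clearly
$\chi_{X_k}(\nu)\le Y\cap\nu^+$. The reverse inequality holds because $X_k$
contains, for each $k'<k$, the function
\[
\mu\mapsto\sup\bigl(\mu^+\cap\hull_1^{N_{k'}}(\mu\cup\{\theta\})\bigr)
\qquad(\mu<\kappa\text{ an infinite cardinal}).
\]
This proves the claim.

Work in $K[G_\beta]$, where $G_\beta$ contains the given condition. Let
$q_{k+1}\le q_k$ be the condition with least name that lies in $D_k$ and
exceeds $\chi_{X_k}$ on $\dom(q_k)$. At limits take the coordinatewise closure
of the union. The sequence up to $q_{k+1}$ is definable from
$\langle X_{k'}:k'\le k\rangle$ and the counterexample, so it lies in
$X_{k+1}[G_\beta]$. At a limit $k\le\beta$ the sequence built so far therefore
fills $X_k$. By the claim and Lemma~\ref{l.fill}, $q_k$ is a condition. Then
$q_\beta$ lies in every $D_k$, a contradiction.

For regular $\mu\le\kappa$, it follows that every $\mu$-sequence of ordinals is
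added by $\PP_\mu$, which has a dense subset of size at most $\mu$. The
remaining assertions follow by the usual counting of names.
\end{proof}

\begin{proposition}\label{p.bound}
Let $\alpha<\lambda\le\kappa$ be Mahlo and let $\sigma$ be as in
Lemma~\ref{l.embedding}. Suppose that
$\sigma((\alpha^+)^{N_0})\in B_\lambda$. Then $X_\sigma\prec K|\lambda^+$. A
sequence in $\PP_{[\alpha,\lambda)}$ that is generic for $X_\sigma$ has a lower
bound, provided that $\alpha$ is inactive or the closure of the union of the
$\alpha$-th coordinates is in $\QQ_\alpha$.
\end{proposition}

\begin{proof}
The first assertion is \L o\'s's theorem. The second combines
Lemmas~\ref{l.embedding} and~\ref{l.fill}.
\end{proof}

\section{The Strategies}\label{s.strategies}

Fix a generic $G\subseteq\PP$. For Mahlo $\beta$, all positions in the games on
$\beta$ lie in $K[G_\beta]$ by Proposition~\ref{p.distributive}.

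\begin{proposition}\label{p.one}
If $\beta$ is active, then Player I wins $\G_{t(\beta)}(\beta)$ in $K[G]$.
\end{proposition}

\begin{proof}
We use induction on $\beta$. Put $\xi=o(\beta)$, $t=t(\beta)$ and
$\gamma=\gamma(\beta)$. Let $C$ be the club added at stage $\beta$. For
$\eps\in B_\beta$ the model $H^\eps=(K|\eps)[G_\beta]$ is elementary in the
$H(\beta^+)$ of $K[G]$, and $H^\eps\cap K=K|\eps$.

In round $i$ Player I picks $\eps_i\in C\cap B_\beta$ above $\xi$ and $\gamma$,
such that $H^{\eps_i}$ contains the position so far and
$\langle H^{\eps_k}:k<i\rangle$. He plays the algebra generated by
$\pw(\beta)\cap H^{\eps_i}$. Suppose that Player II completes all $t$ rounds of
such a play. Let $\delta=\sup_{i<\gamma}\eps_i$. Lemma~\ref{l.normalize} gives
a $\gamma$-chain with ultrafilter $W$ on $H^\delta$, whose models are the
$H^{\eps_i}$ for $i$ above some $i_0$. If $t=\gamma+1$ then $W$ is
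$\beta$-complete. Put $u=W\cap K|\delta$.

We first show that $u$ is a local measure. Let $i>i_0$, let
$\langle X_a:a<\beta\rangle\in K|\eps_i$ be a sequence of subsets of $\beta$,
and let $y=\{a:X_a\in W\}$. Then $y\in H^{\eps_{i+1}}$. Since
$W\cap H^{\eps_i}$ is $\beta$-complete, for each $\rho<\beta$ there is a point
$\alpha$ such that $y\cap\rho=\{a<\rho:\alpha\in X_a\}$. So every proper
initial segment of $y$ is in $K$. A forcing whose square is $\beta$-c.c.\ adds
no new subset of $\beta$ with this property \cite{Un}. Hence
$y\in K|\eps_{i+1}$.

Thus $u$ is amenable to $K|\delta$. Lemma~\ref{l.comparison}, applied to
$N(\delta)$ in $K[G]$, shows that $u\in K$. So $u$ is a local measure. The same
calculation gives
\begin{equation}\label{e.closure}
\sup_{k<i}\eps_k\in\lim(C)\cap\cl(u)\quad\text{for every limit }
i\in(i_0,\gamma).
\end{equation}

Suppose the order of $u$ is $\zeta<\xi$. Then $W$ concentrates on Mahlo
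cardinals $\alpha$ of $K$ with $o(\alpha)=g_\zeta(\alpha)$. By the induction
hypothesis and \L o\'s's theorem, Player I wins $\G_{t_\beta(\zeta)}(\beta)$ in
$\ult(H^\delta,W)$. Now $t_\beta(\zeta)<t$. So either $t_\beta(\zeta)<\gamma$,
or $t_\beta(\zeta)=\gamma$ and $t=\gamma+1$. In the latter case
$\cf(\gamma)<\beta$, since $t$ is critical. Both cases contradict
Lemma~\ref{l.reflect}.

So the order of $u$ is at least $\xi$. By Lemma~\ref{l.lower},
$\delta\in S_\beta$, and \eqref{e.closure} holds with $u_\delta$ in place of
$u$. Also $u_\delta$ is $\beta$-complete if $t=\gamma+1$. The limit ordinals in
$(i_0,\gamma)$ have order type $\Lambda(\gamma)$. Therefore $\delta$ is a
forbidden limit point of $C\cap(\delta+1)$, which is impossible.
\end{proof}

\begin{proposition}\label{p.two}
Let $\beta\le\kappa$ and $\xi<o(\beta)$. The following hold in $K[G]$.
\begin{itemize}
\item[(a)] If $\xi<\tau_\beta$, then Player II wins
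$\G_{t_\beta(\xi)}(\beta)$.
\item[(b)] If $\xi=\tau_\beta$, then Player II wins $\G_{\beta^+}(\beta)$.
\end{itemize}
\end{proposition}

\begin{proof}
We prove (a), and indicate the change for (b) along the way. It is enough to
find the strategy in $K[G_\beta]$. Write $t=t_\beta(\xi)$ as $\gamma$ or
$\gamma+1$, with $\gamma$ a limit. Let $U$ be the $\xi$-th measure on $\beta$,
with ultrapower map $j:K\to M$. In $M$ the cardinal $\beta$ is active and
$t(\beta)=t$.

Let $\TT=j(\PP_\beta)/G_\beta$. It is the iteration $\PP_{[\beta,j(\beta))}$ of
$M[G_\beta]$, and $M[G_\beta]$ is closed under $\beta$-sequences in
$K[G_\beta]$. By Proposition~\ref{p.distributive} in $M$, any $\beta$ dense
open subsets of $\TT$ in $M[G_\beta]$ have dense intersection. Every generic
for $\TT$ lifts $j$ to $K[G_\beta]$. So for $q\in\TT$ the set
\[
F_q=\{\dot X^{G_\beta}\subseteq\beta:q\Vdash\beta\in j(\dot X)\}
\]
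is a uniform $\beta$-complete filter in $K[G_\beta]$, and it grows when $q$ is
extended.

Let $D$ be the club of $\eps\in B_\beta$ such that $x\cap U\in K|\eps$ for all
$x\in K|\eps$. For $\eps\in D$ let $\eps'$ be the next element of $D$, and put
\[
M_\eps=\{j(f)(\beta):f\in K|\eps\text{ is a function on }\beta\}.
\]
These models form a continuous elementary chain with union $M|j(\beta)^+$.
Amenability gives $M_\eps\cap\beta^+=\eps$, and the $\beta$-c.c.\ gives
$M_\eps[G_\beta]\cap\beta^+=\eps$. If $e\in K|\eps'$ enumerates in length
$\beta$ the functions on $\beta$ in $K|\eps$, then
$\langle j(e(b))(\beta):b<\beta\rangle$ is an enumeration of $M_\eps$ that
belongs to $M_{\eps'}$.

\head{The rounds below $\gamma$.}
Player II builds a descending sequence of conditions $q_i\in\TT$. She starts
round $i$ with a lower bound $q_i^*$ of her earlier conditions: the trivial
condition if $i=0$, the previous condition if $i$ is a successor, and the
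closure of the union if $i$ is a limit. Given $\A_i$, she proceeds as follows.
\begin{enumerate}
\item She picks $\eps_i\in D$ above $\xi$ and above all earlier $\eps_k'$, such
that $q_i^*\in M_{\eps_i}[G_\beta]$ and every member of $\A_i$ has a name in
$K|\eps_i$.
\item She adds the point $\eps_i+1$ to the $\beta$-th coordinate of $q_i^*$.
\item She extends the result to a condition $q_i\in M_{\eps_i'}[G_\beta]$ that
lies in every dense open set belonging to $M_{\eps_i}[G_\beta]$.
\item She plays $U_i=F_{q_i}\cap\A_i$.
\end{enumerate}
By (3), $q_i$ decides the statement $\beta\in j(\dot X)$ for each name
$\dot X\in K|\eps_i$. So the move is legal. The limit points added to the
$\beta$-th coordinate in (3) lie strictly between $\eps_i$ and $\eps_i'$, so
none of them is in $D$.

We must show that $q_i^*$ is a condition when $i<\gamma$ is a limit. Let
$\delta=\sup_{k<i}\eps_k$. The sequence $\langle q_k:k<i\rangle$ belongs to
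$M[G_\beta]$ and is generic for $M_\delta$. The map
$\sigma=j\rst N(\delta):N(\delta)\to j(N(\delta))$ belongs to $M$, and
$X_\sigma=M_\delta$. By Proposition~\ref{p.bound} in $M$, only the $\beta$-th
coordinate needs checking.

Let $c$ be that coordinate, so $\max c=\delta$. In $M$ the set
$U\cap K|\delta$ is a local measure of order $\xi=o^M(\beta)$. Hence it is the
$u_\delta$ of $M$, and $\cl(u_\delta)=D\cap\delta$. The members of
$\lim(c)\cap D\cap\delta$ are exactly the suprema taken at earlier limit
stages. They have order type $\Lambda(i)<\Lambda(\gamma)$. So $\delta$ is not
forbidden.

This proves (a) when $t=\gamma$. It also proves (b). There $\beta$ is inactive
in $M$, so we omit (2) and the requirement $\eps_i>\xi$, and nothing stops the
recursion before $\beta^+$.

\head{The last round.}
Suppose $t=\gamma+1$, so that $\cf(\gamma)<\beta$. Player II wins
$\G_1(\beta)$ by the above. By Lemma~\ref{l.restart}, the following claim lets
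her answer in round $\gamma$ and completes the proof.

\begin{claim}\label{c.last}
The family $\bigcup_{i<\gamma}U_i$ is $\beta$-complete.
\end{claim}

Let $X_m$, for $m<\mu<\beta$, be members of this family. Let
$\delta=\sup_{i<\gamma}\eps_i$ and $N=N(\delta)$, and let $n$ and $p$ witness
that $N$ is $\beta$-sound. Pass to a cofinal set of rounds, and reindex them by
$k<\cf(\gamma)$. Choose the following elements of $K|\delta$: names $\dot X_m$
for the $X_m$; functions $f_k$ such that $j(f_k)(\beta)$ is a name for $q_k$;
and enumerations $e_k$, of length $\beta$, of the functions on $\beta$ in
$K|\eps_k$. In $M[G_\beta]$ we have:
\begin{itemize}
\item[(i)] $q_{k'}\le q_k$ whenever $k<k'$.
\item[(ii)] $q_k$ lies in every dense open set that has a name
$j(e_k(b))(\beta)$ with $b<\beta$.
\item[(iii)] $\eps_k<\max q_k(\beta)<\eps_k'$.
\item[(iv)] For each $m$, some $q_{k(m)}$ forces $\beta\in j(\dot X_m)$.
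\end{itemize}
These are fewer than $\beta$ statements, and each is forced over $M$ by a
condition in $G_\beta$. By Proposition~\ref{p.distributive} there is a Mahlo
$\beta_0<\beta$ such that all these conditions lie in $G_{\beta_0}$, and all the
sequences just chosen lie in $K[G_{\beta_0}]$.

Let $x\in K$ be a subset of $K|\delta$ of size less than $\beta$ containing
these conditions, the ordinal $\xi$, all the objects $\dot X_m$, $f_k$, $e_k$,
$\eps_k$, $\eps_k'$, and the clubs of Lemma~\ref{l.clubs}. Let $\mathcal F$ be
the set of members of $U$ that are definable over $K|\delta$ from parameters in
$x$. Put $A=\bigcap\mathcal F$. Then $A\in U$.

By Lemma~\ref{l.comparison}, $U\cap K|\delta$ is an extender $F$ on the
sequence of $N$. Take $\alpha\in A$ such that \emph{$A\cap\alpha$ is bounded in
$\alpha$}. Take it so large that $\alpha>\beta_0,|\mathcal F|$, and that
\[
Y=\hull_{n+1}^N(\alpha\cup p)
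\]
contains $x\cup\mathcal F\cup\{\beta,\delta\}$, the solidity witnesses for $p$,
and the index of $F$ unless $F$ is the top extender. There are unboundedly many
such $\alpha$. By Lemma~\ref{l.clubs}, $Y\cap\beta=\alpha$. Let
$\sigma:N_0\to N$ invert the collapse of $Y$. Then $N_0$ is $\alpha$-sound and
$\sigma(\alpha)=\beta$. Put $\delta_0=\sigma^{-1}(\delta)=(\alpha^+)^{N_0}$.
Note that $g_\eps(\alpha)=\sigma^{-1}(\eps)$ for $\eps\in Y\cap\delta$. Since
$\alpha\in A$, \L o\'s's theorem shows that $\alpha$ is active, $t(\alpha)$ is
a successor ordinal, and $o(\alpha)=\sigma^{-1}(\xi)$.

Let $G'\subseteq\PP_\alpha$ be any generic that extends $G_{\beta_0}$, and put
$r_k=f_k(\alpha)^{G'}$. Again by \L o\'s's theorem, (i)--(iv) reflect to
$\alpha$. Thus the $r_k$ form a descending sequence in $\PP_{[\alpha,\beta)}$,
and $r_{k(m)}$ forces $\alpha\in\dot X_m$. We show that the sequence has a
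lower bound.

Every function on $\beta$ in $Y\cap K|\delta$ equals $e_k(b)$ for some $k$ and
some $b<\alpha$. So by (ii) the sequence is generic for $X_\sigma$. By
Proposition~\ref{p.bound} only the $\alpha$-th coordinate needs checking. By
(iii) the supremum of these coordinates is
$\sup_k\sigma^{-1}(\eps_k)=\delta_0$. It suffices to show that $\delta_0$ is
not forbidden, so assume $\delta_0\in S_\alpha$.

By FS6, $N_0|\delta_0=K|\delta_0$. Lemma~\ref{l.comparison} then puts
$u_{\delta_0}$ on the sequence of $N_0$. The collapse of $F$ is also on that
sequence, and its order is $\sigma^{-1}(\xi)=o(\alpha)$. So the two are equal.
In particular $Z\cap\alpha\in u_{\delta_0}$ for every $Z\in\mathcal F$. This
is a family in $K$ of fewer than $\alpha$ sets, and its intersection
$A\cap\alpha$ is bounded in $\alpha$. Thus $u_{\delta_0}$ is not
$\alpha$-complete. Clause (iii) of Definition~\ref{d.forbidden} fails, and the
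lower bound exists.

Finally, work in $K[G_{\beta_0}]$. Any condition in $\PP_{[\beta_0,\beta)}$ has
domain bounded in $\beta$. Given such a condition, choose $\alpha$ as above
beyond its domain and beyond any prescribed ordinal less than $\beta$. Extend
the condition by a name for the lower bound of the $r_k$. The result forces
$\alpha\in\bigcap_m\dot X_m$. By genericity $\bigcap_mX_m$ is unbounded in
$\beta$. This proves the claim and the proposition.
\end{proof}

\head{Proof of Theorem~\ref{t.model} and of the upper bounds.}
By Proposition~\ref{p.distributive}, $K[G]$ has the same cofinalities as $K$
and satisfies $\gch$. Since $o(\kappa)=\tau_\kappa+1$, Player II wins
$\G_{\kappa^+}(\kappa)$ by Proposition~\ref{p.two}(b). Hence $\kappa$ is
measurable.

Let $\beta$ be inaccessible, so $\beta\le\kappa$. The games of length at most
$\omega$ and of length $\beta^+$ are determined, as noted in the introduction.
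If $\beta$ is not Mahlo in $K$, then it is not weakly compact in $K[G]$, and
Player I wins already at length $1$ \cite[\S2]{FMZ}. Suppose $\beta$ is Mahlo
in $K$. Player II wins at $t_\beta(\xi)$ for all
$\xi<\min(o(\beta),\tau_\beta)$ by Proposition~\ref{p.two}. If
$o(\beta)<\tau_\beta$, Player I wins at $t_\beta(o(\beta))$ and at all greater
lengths by Proposition~\ref{p.one}.

So all games with length in $L_\beta$ are determined. In cases (B) and (C) this
gives the upper bounds in Theorem~\ref{t.regular}. In case (A),
Lemma~\ref{l.critical} decides the remaining lengths. This proves
Theorem~\ref{t.model}, and that Con(1) implies Con(3) in
Theorem~\ref{t.main}.\qed

\head{Proof of Corollary~\ref{c.model}.}
For (a), let $\gamma+1=t_\kappa(\xi)$. Then $0<\xi<\kappa$, so there is
$\beta\in(\gamma,\kappa)$ with $o^K(\beta)=\xi$. For this $\beta$ we have
$t_\beta(\xi)=\gamma+1$. For (b), determinacy gives Player II a winning
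strategy in $\G_{\omega+1}(\beta)$. When $2^\beta=\beta^+$, the main theorem of
\cite{FMZ} turns such a strategy into a normal precipitous ideal on
$\beta$.\qed

\section{The Lower Bound}\label{s.lower}

We return to $\zfc$, without $\gch$. Fix one of the cases (A), (B), (C). Assume
that $\kappa$ is measurable and that $\G_t(\beta)$ is determined for all
inaccessible $\beta$ and all $t\in L_\beta$. We show that some inner model has
a cardinal $\mu$ with $o(\mu)>\tau_\mu$, as computed there. The least such
$\mu$ has $o(\mu)=\tau_\mu+1$, so this finishes the proofs of
Theorems~\ref{t.main} and~\ref{t.regular}.

We may assume that no inner model satisfies $\exists\mu\;o(\mu)=\mu^{++}$. Now
let $K$ denote Mitchell's core model. It is unchanged by set forcing, and every
elementary embedding of $K$ into a transitive class is a normal iterated
ultrapower by measures on its sequence; see \cite{Mi84,Mi10}. Consequently, if
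$j:V\to M$ is a possibly generic elementary embedding into a transitive class,
with critical point $\beta$, then
\begin{equation}\label{e.core}
o^{j(K)}(\beta)<o^K(\beta).
\end{equation}

Let $\gamma_\beta(\xi)$ be the $\xi$-th limit ordinal in $L_\beta$. These
ordinals have uncountable cofinality, and in all three cases they are defined
exactly for $\xi<\tau_\beta$.

\begin{proposition}\label{p.lower}
If Player II wins $\G_{\gamma_\beta(\xi)}(\beta)$, then $o^K(\beta)>\xi$.
\end{proposition}

\begin{proof}
Let $\beta$ be the least counterexample. Put $\gamma=\gamma_\beta(\xi)$ and fix
a winning strategy for Player II. Force with the positions of length less than
$\gamma$ that follow this strategy, ordered by extension. The forcing is
countably closed, since $\cf(\gamma)>\omega$.

The union of Player II's moves in the generic play is a $V$-ultrafilter on
$\beta$. It is countably complete in the extension. It is also weakly amenable,
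because by density any $\beta$ sets from $V$ lie in one algebra of the play.
Let $f$ represent $\beta$ in its ultrapower. Let $W^*$ be the normal
$V$-ultrafilter obtained by projecting along $f$, and let
$j:V\to M=\ult(V,W^*)$. Then $M$ is transitive and has the same $H(\beta^+)$ as
$V$.

We claim that for $t<\gamma$, Player I does not win $\G_t(\beta)$ in $M$.
Otherwise $W^*$ contains
\[
Z=\{\alpha<\beta:\text{Player I wins }\G_{g_t(\alpha)}(\alpha)\}.
\]
Take a position $r$ that forces $f$ to represent $\beta$, and in which Player
II has accepted $f^{-1}[Z]$. In $V$, continue $r$ to a play of length $\gamma$
that follows the strategy. In the continuation, which also has length $\gamma$,
let Player I use models $H_i$ as in Lemma~\ref{l.normalize} that contain $f$,
$g_t$ and $Z$. Let $H$ and $U$ be as in that lemma.

Then $f$ represents $\beta$ in $\ult(H,U)$. Indeed, $[f]_U\ge\beta$ because $r$
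forces that $f$ is above all constants. Suppose $h\in H_i$ and $h<f$ on a set
in $U_i$. The position after round $i$ forces that $h$ is almost constant. It
already decides each set $h^{-1}\{a\}$, so one of these sets is in $U_i$. We
therefore get a $\gamma$-chain whose ultrafilter contains $Z$. This contradicts
Lemma~\ref{l.reflect}(a) and proves the claim.

By elementarity the determinacy hypothesis holds in $M$. So in $M$ Player II
wins $\G_{\gamma_\beta(\zeta)}(\beta)$ for all $\zeta<\xi$. Since
$\beta<j(\beta)$, the proposition holds at $\beta$ in $M$. Hence
$o^{j(K)}(\beta)\ge\xi$, and \eqref{e.core} gives $o^K(\beta)>\xi$.
\end{proof}

Finally let $j:V\to M$ be the ultrapower by a normal measure $U$ on $\kappa$.
For $t<\kappa^+$, Player I does not win $\G_t(\kappa)$ in $M$. Indeed, against
any strategy in $M$ the answers $U\cap\A_i$ give a play that lies in $M$,
because $M$ is closed under $\kappa$-sequences. By determinacy in $M$, Player
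II wins all games on $\kappa$ with length in $L_\kappa$ there.
Proposition~\ref{p.lower} in $M$ gives $o^{j(K)}(\kappa)\ge\tau_\kappa$. By
\eqref{e.core},
\[
o^K(\kappa)>\tau_\kappa\ge(\tau_\kappa)^K,
\]
as required.\qed

\section{Open Problems}\label{s.open}

The second half of the question of Foreman, Magidor and Zeman remains open.

\begin{open}
Can all Welch games be determined in a model with a supercompact cardinal? Can
those of length $\omega_1$?
\end{open}

Our proof uses comparison to find ordinals outside $S_\beta$, and we know of no
way to arrange this by forcing alone. The absence of overlapping extenders
enters through FS2, above all in Lemma~\ref{l.comparison}. This suggests an
intermediate problem.

\begin{open}
Does the construction of Section~\ref{s.model} work over extender models with
Woodin cardinals, and does it preserve them?
\end{open}

The lower bound does not use $\gch$, but the forcing relies on the filtration
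of $H(\beta^+)$ in length $\beta^+$.

\begin{open}
Can the games $\G_\gamma(\beta)$, for all inaccessible $\beta$ and all
$\gamma\le\beta^+$, be determined when some measurable $\kappa$ has
$2^\kappa>\kappa^+$?
\end{open}

\end{document}
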